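\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\vphi}{\varphi}

\begin{document}

\title[Diffusion limit for Carleman models: a short proof]
{The diffusion limit for generalized Carleman models with inflow data:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a two-speed Carleman gas, whose collision rate is the power
$\alpha\in[-1,1]$ of its density, occupy an interval at the ends of which
the incoming densities are given. Golse and Salvarani proved that, in the
parabolic scaling, the density converges in $L^2$ to the solution of a
nonlinear diffusion equation with Dirichlet data. We give a short proof of
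their theorem. It uses one entropy, treats all values of $\alpha$ together,
and needs no compensated compactness: the computation that proves uniqueness
for the limiting equation also shows that the kinetic densities form a Cauchy
family. A rate of convergence follows, for all admissible data.
\end{abstract}

\maketitle

\section{Carleman's system in the parabolic scaling}

Carleman's model \cite{Carl} describes particles on a line with only two
velocities, $+1$ and $-1$. If the collision rate is the $\alpha$-th power of
the total density, and if time and space are scaled parabolically, the two
number densities obey
\begin{equation}\label{Carl}
\begin{aligned}
\eps^2\p_tu_\eps+\eps\p_xu_\eps&=(u_\eps+v_\eps)^\alpha(v_\eps-u_\eps)\,,\\
\eps^2\p_tv_\eps-\eps\p_xv_\eps&=(u_\eps+v_\eps)^\alpha(u_\eps-v_\eps)\,.
\end{aligned}
\end{equation}
Carleman's own choice was $\alpha=1$, and $\alpha=0$ is the Goldstein--Taylor
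model. We take $|\alpha|\le1$ and pose \eqref{Carl} in $Q=(0,T)\times(0,1)$,
with
\begin{equation}\label{Data}
u_\eps(t,0)=\vphi^-(t)\,,\quad v_\eps(t,1)=\vphi^+(t)\,,\quad
(u_\eps,v_\eps)|_{t=0}=(u^{in},v^{in})\,.
\end{equation}
The density $\rho_\eps=u_\eps+v_\eps$ and the current
$j_\eps=(u_\eps-v_\eps)/\eps$ satisfy
$$
\p_t\rho_\eps+\p_xj_\eps=0\,,\qquad
\eps^2\p_tj_\eps+\p_x\rho_\eps=-2\rho_\eps^\alpha j_\eps\,.
$$
For $\eps=0$ the second equation becomes Fick's law $j=-\p_xA(\rho)$, where
$$
A(r)=\tfrac12\int_1^rs^{-\alpha}ds\,.
$$
Up to an additive constant, $A(r)$ is $\frac{r^{1-\alpha}}{2(1-\alpha)}$ for
$\alpha<1$. For $\alpha=1$ it is $\frac12\ln r$, with $A(0)=-\infty$. The
expected limit problem is thus
\begin{equation}\label{Diff}
\begin{gathered}
\p_t\rho=\p_{xx}A(\rho)\,,\qquad \rho|_{t=0}=u^{in}+v^{in}\,,\\
\rho(t,0)=2\vphi^-(t)\,,\qquad\rho(t,1)=2\vphi^+(t)\,.
\end{gathered}
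\end{equation}

The study of this limit goes back to Kurtz \cite{Kurtz} and McKean
\cite{McKean}. The Cauchy problem was treated by Lions and Toscani \cite{LT}
and by Salvarani and V\'azquez \cite{SV}, and in several dimensions by Choi
and Lee \cite{CL}. With the inflow conditions \eqref{Data}, the limit is due
to Salvarani \cite{Salv} for $\alpha=0$, and to Golse and Salvarani \cite{GS}
for $|\alpha|\le1$.

The proof in \cite{GS} bounds the density, the current and some weighted
currents by means of several relative entropies, chosen according to $\alpha$.
It obtains strong compactness from the div-curl lemma \cite{Murat}, as in
\cite{MM,LT}, and recovers the initial and boundary values by compactness in
negative Sobolev spaces. It then identifies the current separately for
$\alpha\le0$, $0<\alpha<1$ and $\alpha=1$, and quotes a uniqueness result for
\eqref{Diff}.

The present proof rests on the following remark. Along its characteristics,
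$A(2u_\eps)$ has derivative $-(\rho_\eps/2u_\eps)^\alpha j_\eps$ with respect
to $x$, and the factor $(\rho_\eps/2u_\eps)^\alpha$ is close to $1$. The same
is true of $v_\eps$. So, away from vacuum, the kinetic solution satisfies the
\emph{nonlinear} Fick law and the Dirichlet conditions up to an error
$O(\eps)$. The usual uniqueness proof for \eqref{Diff} tolerates such an
error, and can therefore be applied to two kinetic solutions with different
values of $\eps$. The only a priori bounds needed come from a single entropy,
the same for all $\alpha$.

Several ingredients are borrowed. Measuring the entropy relative to a profile
that matches the boundary data is the idea of \cite{GS}. The $L^1$ contraction
property is classical \cite{LT,SV}, and the reduction to data bounded above
and below is used in \cite{SV,CL}. The uniqueness argument is Oleinik's
(\cite{OKC}; see \cite[Chapter 5]{Vaz}). Its test function is a stream
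function, and Junca and Rascle \cite{JR} used a stream function to obtain rates
in the relaxation of the isothermal Euler system to the heat equation. We have
found neither the approximate Fick law (Proposition \ref{PR-Fick}) nor a rate
for the problem \eqref{Carl}--\eqref{Data} in earlier work. The borrowed
arguments are all reproved below.

\section{Main results}

We first fix the notions of solution for the two problems. Throughout,
$\|\cdot\|_p$ is the norm of $L^p(Q)$, and $C$ denotes constants that depend
only on $T$ and on the data. They never depend on $\eps$, nor on the
truncation level $n$ introduced below.

\subsection{Existence and comparison for the Carleman system}

\begin{Def}
The data \eqref{Data} are admissible if $u^{in},v^{in}\in L^3(0,1)$ are
nonnegative and $\vphi^\pm\in W^{1,\infty}(0,T)$ are positive on $[0,T]$.
\end{Def}

These are the hypotheses of \cite{GS}.\footnote{Definition 2.1 of \cite{GS}
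mentions positivity on $(0,T)$; the condition $\inf_{[0,T]}\vphi^\pm>0$ is
imposed at the start of Section 3 there. It cannot simply be omitted: if
$\alpha=1$, $\vphi^-=1$ and $\vphi^+=e^{-1/t}$, the boundary conditions force
$\int_0^1\p_x\ln\rho\,dx=-1/t$, so \eqref{Diff} has no admissible solution.}
We fix $N\ge2$ such that $1/N\le\vphi^\pm\le N$.

Set $D_\pm=\p_x\pm\eps\p_t$ and $q(u,v)=(u+v)^\alpha(v-u)$, with $q(0,0)=0$.
Omitting the index $\eps$, we write \eqref{Carl} as
\begin{equation}\label{Char}
D_+u=D_-v=q(u,v)/\eps=-\rho^\alpha j\,.
\end{equation}
We say that $u,v\ge0$ is a \emph{solution along characteristics} if
$q(u,v)\in L^1(Q)$, if $u$ and $v$ are absolutely continuous on almost every
characteristic segment of $D_+$ and of $D_-$ respectively, and if \eqref{Char}
and the data hold on these segments. Integrations by parts for such solutions
are done with the formula
\begin{equation}\label{Green}
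\int_0^t\!\!\int_0^1D_\pm w\,dxds
=\int_0^t\big[w\big]_{x=0}^{x=1}ds\pm\eps\int_0^1\big[w\big]_{s=0}^{s=t}dx\,,
\end{equation}
which is the fundamental theorem of calculus on each segment, followed by
Fubini's theorem.

\begin{Lem}\label{LM-Comp}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be solutions along characteristics with
integrable data. If $u\le\tilde u$ at $x=0$ and $v\le\tilde v$ at $x=1$, then
$\int_0^1\big((u-\tilde u)_++(v-\tilde v)_+\big)dx$ never exceeds its initial
value.
\end{Lem}

\begin{proof}
Since $|\alpha|\le1$, the function $q$ is nonincreasing in $u$ and
nondecreasing in $v$: its two partial derivatives are
$\rho^{\alpha-1}(\alpha(v-u)\mp\rho)$. Therefore
$$
D_+(u-\tilde u)_+-D_-(v-\tilde v)_+
=\tfrac1\eps\big(q(u,v)-q(\tilde u,\tilde v)\big)
\big(\mathbf 1_{u>\tilde u}-\mathbf 1_{v>\tilde v}\big)\le0\,.
$$
Apply \eqref{Green}. The incoming boundary terms vanish and the outgoing ones
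are nonnegative.
\end{proof}

For real $n\ge N$, let $\tau_ny=\max(1/n,\min(y,n))$. If $q(u,v)$ is replaced
by the globally Lipschitz function $q(\tau_nu,\tau_nv)$, Picard iteration
along characteristics gives a solution $(u_\eps^n,v_\eps^n)$ with boundary
data $\vphi^\pm$ and initial data $(\tau_nu^{in},\tau_nv^{in})$. The proof of
Lemma \ref{LM-Comp} applies to the modified system. Comparison with the
constant solutions $(1/n,1/n)$ and $(n,n)$ gives
\begin{equation}\label{Max}
1/n\le u_\eps^n,\,v_\eps^n\le n\,,
\end{equation}
so that $(u_\eps^n,v_\eps^n)$ solves \eqref{Char} itself. Its density and
current are denoted by $\rho_\eps^n$ and $j_\eps^n$.

By Lemma \ref{LM-Comp}, these solutions converge in $C([0,T];L^1(0,1)^2)$ as
$n\to\infty$. The limit $(u_\eps,v_\eps)$ is the \emph{generalized solution}
of \eqref{Carl}--\eqref{Data}. It is the solution considered in
\cite{Fitz,GS}, since that one is given by the $L^1$ theory of dissipative
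operators and depends continuously on the initial data in $L^1$. By the lemma,
it also coincides with any solution along characteristics having the same
data. As $|y-\tau_ny|\le(1+y^2)/n$ for $y\ge0$, the lemma yields
\begin{equation}\label{L1}
\|\rho_\eps-\rho_\eps^n\|_1\le C/n\qquad\hbox{for all }\eps>0\,.
\end{equation}

\subsection{Uniqueness for the diffusion equation}

We say that $(\rho,j)\in L^2(Q)^2$ satisfies the \emph{continuity equation}
with initial datum $\rho_0\in L^2(0,1)$ if
\begin{equation}\label{Cont}
\iint_Q(\rho\,\p_t\phi+j\,\p_x\phi)\,dxdt+\int_0^1\rho_0(x)\phi(0,x)\,dx=0
\end{equation}
for every Lipschitz $\phi$ vanishing at $x=0$, $x=1$ and $t=T$. By density,
it is equivalent to allow all such $\phi$ in $H^1(Q)$. The pair
$(\rho_\eps^n,j_\eps^n)$ satisfies \eqref{Cont} with
$\rho_0=\tau_nu^{in}+\tau_nv^{in}$, as one sees by applying \eqref{Green} to
$D_+(u_\eps^n\phi)-D_-(v_\eps^n\phi)$.

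The next definition is that of \cite{GS}, written in terms of $A$.

\begin{Def}
An admissible solution of \eqref{Diff} is a nonnegative $\rho\in L^2(Q)$ such
that $A(\rho)\in L^2(0,T;H^1(0,1))$, the boundary conditions hold for a.e.
$t$, and $(\rho,-\p_xA(\rho))$ satisfies \eqref{Cont} with
$\rho_0=u^{in}+v^{in}$.
\end{Def}

When $A(\rho)$ and $j$ belong to $L^2(Q)$, we measure the failure of Fick's
law and of the boundary conditions by the continuous linear form on $H^1(Q)$
\begin{equation}\label{DefF}
\begin{aligned}
F[\rho,j](\psi)={}&\iint_Q\big(A(\rho)\p_x\psi-j\psi\big)\,dxdt\\
&+\int_0^T\big(A(2\vphi^-)\psi(t,0)-A(2\vphi^+)\psi(t,1)\big)\,dt\,.
\end{aligned}
\end{equation}
Integration by parts in $x$ shows that $F[\rho,j]=0$ if and only if
$\p_xA(\rho)=-j$ and $A(\rho)$ has the boundary values $A(2\vphi^\pm)$. In
that case $A(\rho)=A(2\vphi^-)-\int_0^xj\,dy$, whence
\begin{equation}\label{Poin}
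\|A(\rho)\|_2\le C+\|j\|_2\,.
\end{equation}

\begin{Lem}\label{LM-Ol}
Let $(\rho,j)$ and $(\rho',j')$ satisfy \eqref{Cont} with the same initial
datum, and let $A(\rho),A(\rho')\in L^2(Q)$. Then $\psi=\int_0^t(j-j')\,ds$
belongs to $H^1(Q)$, with $\p_t\psi=j-j'$ and $\p_x\psi=\rho'-\rho$, and
\begin{equation}\label{Ol}
\iint_Q\big(A(\rho)-A(\rho')\big)(\rho-\rho')\,dxdt
\le F[\rho',j'](\psi)-F[\rho,j](\psi)\,.
\end{equation}
In particular, \eqref{Diff} has at most one admissible solution.
\end{Lem}

\begin{proof}
Taking $\phi=\int_t^T\chi\,ds$ with $\chi\in C_c^\infty(Q)$ in \eqref{Cont}
gives $\p_x\psi=\rho'-\rho$. By \eqref{DefF}, the right side of \eqref{Ol}
then equals the left side plus
$\iint_Q\psi\,\p_t\psi=\frac12\int_0^1\psi(T,x)^2dx\ge0$. For two admissible
solutions the right side is zero, and $A$ is strictly increasing.
\end{proof}

\subsection{The convergence theorem}

Apart from the rates, the following statement is the main theorem of
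\cite{GS}.

\begin{Thm}\label{TH}
Let $|\alpha|\le1$, let the data be admissible, and let $(u_\eps,v_\eps)$ be
the generalized solution of \eqref{Carl}--\eqref{Data}. Then \eqref{Diff} has
exactly one admissible solution $\rho$, and $\rho_\eps\to\rho$ in $L^2(Q)$ as
$\eps\to0$. More precisely,
$$
\|\rho_\eps-\rho\|_2\le C\eps^{1/14}\,,\qquad0<\eps\le1\,.
$$
If $u^{in}$ and $v^{in}$ are bounded and bounded away from zero, the exponent
$1/14$ can be replaced by $1/2$.
\end{Thm}

We do not claim that either exponent is optimal.

\section{Uniform estimates on the density and the current}

In the computations of this section, $u,v,\rho,j$ stand for
$u_\eps^n,v_\eps^n,\rho_\eps^n,j_\eps^n$. By \eqref{Max}, the chain rule along
characteristics is available. The exponent $\alpha$ is handled by one
observation: for $z>0$,
\begin{equation}\label{Between}
z^{\alpha}\hbox{ and }z^{-\alpha}\hbox{ lie between }z\hbox{ and }1/z\,.
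\end{equation}

\subsection{A single relative entropy}

Let $\Phi(y)=\frac13y^3+y\ln y-y$, so that $\Phi'(y)=y^2+\ln y$. The mean
value theorem for the logarithm and \eqref{Between} give
\begin{equation}\label{Prod}
(u-v)\big(\Phi'(u)-\Phi'(v)\big)\ge\Big(\rho+\frac1\rho\Big)(u-v)^2
\ge\eps^2\rho^{-\alpha}j^2\,.
\end{equation}
Introduce the Lipschitz profile
$$
h(t,x)=(1-x)\Phi'(\vphi^-(t))+x\,\Phi'(\vphi^+(t))\,,
$$
and put $E(y)=\Phi(y)-h(t,x)y$. By \eqref{Char} and \eqref{Prod},
$$
\begin{aligned}
\frac{D_+E(u)-D_-E(v)}{\eps}
&=-\frac{\rho^\alpha}{\eps^2}(u-v)\big(\Phi'(u)-\Phi'(v)\big)
-j\,\p_xh-\rho\,\p_th\\
&\le-\tfrac12j^2+C(1+\rho)\,.
\end{aligned}
$$
We integrate this with \eqref{Green}. At $x=0$ we have $h=\Phi'(u)$, so $u$
minimizes the convex function $E$; at $x=1$, $v$ does. Hence
$[E(u)-E(v)]_{x=0}^{x=1}\ge0$, and
$$
\int_0^1\big[E(u)+E(v)\big]_{s=0}^{s=t}\,dx+\frac12\int_0^t\!\!\int_0^1j^2dxds
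\le C\int_0^t\!\!\int_0^1(1+\rho)\,dxds\,.
$$
Now $\frac14y^3-C\le E(y)\le y^3+C$ for $y>0$, and the truncated initial data
are bounded in $L^3(0,1)$ uniformly in $n$. Since also
$u^3+v^3\ge\frac14\rho^3$, we find
$$
\frac1{16}\int_0^1\rho(t,x)^3dx+\frac12\int_0^t\!\!\int_0^1j^2dxds
\le C+C\int_0^t\!\!\int_0^1\rho^3dxds\,.
$$
Gronwall's inequality now gives the first of our two estimates.

\begin{Prop}\label{PR-Ent}
For all $\eps>0$ and $n\ge N$,
$$
\sup_{0\le t\le T}\|\rho_\eps^n(t)\|_{L^3(0,1)}+\|j_\eps^n\|_2\le C\,.
$$
\end{Prop}

\subsection{An approximate Fick law}

Both $\rho$ and $2u=\rho+\eps j$ take their values in $[2/n,2n]$. By
\eqref{Between},
\begin{equation}\label{BndA}
\frac1{4n}\le A'\le n\quad\hbox{and}\quad|A|\le2n^2
\qquad\hbox{on }[2/n,2n]\,,
\end{equation}
and
\begin{equation}\label{Small}
|A(\rho)-A(2u)|\le n\eps|j|\,,\qquad
\Big|\Big(\frac\rho{2u}\Big)^\alpha-1\Big|
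\le\frac{|\rho-2u|}{\min(\rho,2u)}\le n\eps|j|\,.
\end{equation}
The chain rule turns \eqref{Char} into
$$
D_+A(2u)=-\Big(\frac\rho{2u}\Big)^\alpha j\,,\qquad
D_-A(2v)=-\Big(\frac\rho{2v}\Big)^\alpha j\,.
$$

Let $\psi$ be Lipschitz on $\overline Q$, and suppose first that $\psi=0$ at
$x=1$. Apply \eqref{Green} to $D_+\big(A(2u)\psi\big)$. Since $u=\vphi^-$ at
$x=0$, the lateral boundary term is, up to sign, the one in \eqref{DefF}.
Substituting it there, we obtain
$$
\begin{aligned}
F[\rho,j](\psi)={}&\iint_Q\big(A(\rho)-A(2u)\big)\p_x\psi\,dxdt
+\iint_Q\Big(\Big(\frac\rho{2u}\Big)^\alpha-1\Big)j\psi\,dxdt\\
&-\eps\iint_QA(2u)\,\p_t\psi\,dxdt
+\eps\int_0^1\big[A(2u)\psi\big]_{t=0}^{t=T}dx\,.
\end{aligned}
$$
By \eqref{BndA} and \eqref{Small}, these four terms are bounded respectively
by
$$
n\eps\|j\|_2\|\p_x\psi\|_2\,,\quad n\eps\|j\|_2^2\|\psi\|_\infty\,,\quad
2n^2\eps\sqrt T\,\|\p_t\psi\|_2\,,\quad4n^2\eps\|\psi\|_\infty\,.
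$$
If instead $\psi=0$ at $x=0$, the same identity holds with $(v,-\eps)$ in
place of $(u,\eps)$, and leads to the same bounds. A general $\psi$ is the sum
of $(1-x)\psi$ and $x\psi$. Together with Proposition \ref{PR-Ent}, this
proves the second estimate.

\begin{Prop}\label{PR-Fick}
For all $\eps>0$, $n\ge N$ and all Lipschitz $\psi$ on $\overline Q$,
$$
\big|F[\rho_\eps^n,j_\eps^n](\psi)\big|
\le Cn^2\eps\,\big(\|\psi\|_\infty+\|\nabla_{t,x}\psi\|_2\big)\,.
$$
\end{Prop}

\section{Passage to the diffusion limit}

We now prove Theorem \ref{TH}, beginning with the convergence. Fix $n\ge N$
and $\eps,\eps'>0$, and apply Lemma \ref{LM-Ol} to $(\rho_\eps^n,j_\eps^n)$
and $(\rho_{\eps'}^n,j_{\eps'}^n)$. The function $\psi$ of that lemma is
Lipschitz by \eqref{Max}. Proposition \ref{PR-Ent} gives
$\|\nabla_{t,x}\psi\|_2\le C$ and, for a.e. $t$,
$$
\sup_x|\psi(t,x)|\le\int_0^1\big(|\psi|+|\p_x\psi|\big)(t,x)\,dx\le C\,.
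$$
By Proposition \ref{PR-Fick}, the right side of \eqref{Ol} is at most
$Cn^2(\eps+\eps')$. As $A'\ge1/(4n)$, it follows that
\begin{equation}\label{Cauchy}
\|\rho_\eps^n-\rho_{\eps'}^n\|_2^2\le Cn^3(\eps+\eps')\,.
\end{equation}
On the other hand, $\|\rho_\eps\|_3\le C$ by Proposition \ref{PR-Ent} and
Fatou's lemma. So \eqref{L1} and H\"older's inequality give
\begin{equation}\label{L2}
\|\rho_\eps-\rho_\eps^n\|_2
\le\|\rho_\eps-\rho_\eps^n\|_1^{1/4}\|\rho_\eps-\rho_\eps^n\|_3^{3/4}
\le Cn^{-1/4}\,.
\end{equation}
By \eqref{Cauchy} and \eqref{L2}, $\rho_\eps^n$ and $\rho_\eps$ are Cauchy in
$L^2(Q)$ as $\eps\to0$. Their limits $\rho^n$ and $\rho\ge0$ satisfy
$$
\|\rho^n-\rho\|_2\le Cn^{-1/4}\,,\qquad
\|\rho_\eps-\rho\|_2\le C\big(n^{-1/4}+n^{3/2}\eps^{1/2}\big)\,.
$$
The choice $n=N\eps^{-2/7}$ gives the rate $\eps^{1/14}$. If the initial data
are bounded and bounded away from zero, then $\rho_\eps=\rho_\eps^n$ for some
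fixed $n$, and \eqref{Cauchy} gives the rate $\eps^{1/2}$.

It remains to check that $\rho$ is an admissible solution. For fixed $n$, let
$j^n$ be a weak limit point of $j_\eps^n$ in $L^2(Q)$ as $\eps\to0$; then
$\|j^n\|_2\le C$. The pair $(\rho^n,j^n)$ satisfies \eqref{Cont} with
$\rho_0=\tau_nu^{in}+\tau_nv^{in}$. Since $A$ is Lipschitz on $[2/n,2n]$, we
have $A(\rho_\eps^n)\to A(\rho^n)$ in $L^2(Q)$. By Proposition \ref{PR-Fick},
$F[\rho^n,j^n]$ vanishes on Lipschitz functions, hence on $H^1(Q)$. Thus
$\|A(\rho^n)\|_2\le C$ by \eqref{Poin}.

Finally, let $n\to\infty$ along a sequence such that $\rho^n\to\rho$ a.e. and
$j^n\rightharpoonup j$ in $L^2(Q)$. Then $A(\rho^n)\to A(\rho)$ a.e., with
values in $[-\infty,\infty)$, and $A(\rho)\in L^2(Q)$ by Fatou's lemma. Being
bounded in $L^2(Q)$ and convergent a.e., the sequence $A(\rho^n)$ converges
weakly to $A(\rho)$. We may therefore pass to the limit in \eqref{Cont} and
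\eqref{DefF}: the pair $(\rho,j)$ satisfies \eqref{Cont} with
$\rho_0=u^{in}+v^{in}$, and $F[\rho,j]=0$. So $\rho$ is an admissible solution
of \eqref{Diff}, and it is the only one by Lemma \ref{LM-Ol}. The proof of
Theorem \ref{TH} is complete. \qed

\begin{thebibliography}{99}

\bibitem{Carl}
{\sc T. Carleman.}
Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz,
Almqvist-Wiksells, Uppsala, 1957.

\bibitem{CL}
{\sc B. Choi, K.-A. Lee.}
Multi-D fast diffusion equation via diffusive scaling of generalized Carleman
kinetic equation, arXiv:1510.08997.

\bibitem{Fitz}
{\sc W. E. Fitzgibbon.}
Initial-boundary value problem for the Carleman equation,
{\em Comput. Math. Appl.} {\bf 9} (1983) 519--525.

\bibitem{GS}
{\sc F. Golse, F. Salvarani.}
The nonlinear diffusion limit for generalized Carleman models: the
initial-boundary value problem,
{\em Nonlinearity} {\bf 20} (2007) 927--942; arXiv:math/0702705.

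\bibitem{JR}
{\sc S. Junca, M. Rascle.}
Strong relaxation of the isothermal Euler system to the heat equation,
{\em Z. Angew. Math. Phys.} {\bf 53} (2002) 239--264.

\bibitem{Kurtz}
{\sc T. G. Kurtz.}
Convergence of sequences of semigroups of nonlinear operators with an
application to gas kinetics,
{\em Trans. Amer. Math. Soc.} {\bf 186} (1973) 259--272.

\bibitem{LT}
{\sc P.-L. Lions, G. Toscani.}
Diffusive limit for finite velocity Boltzmann kinetic models,
{\em Rev. Mat. Iberoamericana} {\bf 13} (1997) 473--513.

\bibitem{MM}
{\sc P. Marcati, A. J. Milani.}
The one-dimensional Darcy's law as the limit of a compressible Euler flow,
{\em J. Differential Equations} {\bf 84} (1990) 129--147.

\bibitem{McKean}
{\sc H. P. McKean.}
The central limit theorem for Carleman's equation,
{\em Israel J. Math.} {\bf 21} (1975) 54--92.

\bibitem{Murat}
{\sc F. Murat.}
Compacit\'e par compensation,
{\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 5} (1978) 489--507.

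\bibitem{OKC}
{\sc O. A. Oleinik, A. S. Kalashnikov, Y.-L. Chzhou.}
The Cauchy problem and boundary problems for equations of the type of
non-stationary filtration,
{\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 22} (1958) 667--704.

\bibitem{Salv}
{\sc F. Salvarani.}
Diffusion limits for the initial-boundary value problem of the
Goldstein-Taylor model,
{\em Rend. Sem. Mat. Univ. Politec. Torino} {\bf 57} (1999) 209--220.

\bibitem{SV}
{\sc F. Salvarani, J. L. V\'azquez.}
The diffusive limit for Carleman-type kinetic models,
{\em Nonlinearity} {\bf 18} (2005) 1223--1248.

\bibitem{Vaz}
{\sc J. L. V\'azquez.}
The Porous Medium Equation: Mathematical Theory,
Oxford University Press, Oxford, 2007.

\end{thebibliography}

\end{document}
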